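\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fr}{\mathbf{f}}
\newcommand{\wi}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bsd}{\beta_{\mathrm{sd}}}
\newcommand{\ba}{\beta_{\mathrm{area}}}
\newcommand{\bp}{\beta_{\mathrm{per}}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}
\title[Area Law, Perimeter Law, or Power Law]{Area Law, Perimeter Law, or Power Law \\ in Potts Lattice Gauge Theory}
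\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Potts lattice gauge theory is either confining or deconfining at every coupling where the effect of boundary conditions on a single plaquette decays faster than a fixed power of the distance. At such a coupling Wilson loops obey an area law or a perimeter law, and their behavior determines that of the 't~Hooft loops. On $\Z^4$ with $q$ squarefree, which includes the Ising case, the law is the area law below the self-dual point and the perimeter law above it. Hence the conjectured sharp transition of Wilson loops, with its critical point in four dimensions, follows from the mass gap conjecture in its boundary condition form. Sharpness can fail only if there is a whole interval of couplings with power law boundary effects. We do not rule out such an interval.
\end{abstract}
\maketitle

\section{Introduction}

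Potts lattice gauge theory (PLGT)~\cite{KPSS} is one of the simplest lattice gauge theories in the sense of Wilson~\cite{Wil}. Its case $q=2$ is Wegner's Ising gauge theory~\cite{Weg}. A configuration $f$ labels the oriented edges of $\Z^d$ by elements of $\Z_q$, and receives a factor $e^{\beta}$ for each unit square around which the labels sum to zero. We write $\nu^{\fr}_{\Lambda,\beta}$ and $\nu^{\wi}_{\Lambda,\beta}$ for the measures on a box $\Lambda$ with free and wired boundary conditions, and $\nu^{\fr}_{\beta},\nu^{\wi}_{\beta}$ for their infinite volume limits.

The same definition makes sense with spins on the $(k-1)$-cells and interactions on the $k$-cells, for any $1\le k\le d-1$. The gauge theory is the case $k=2$. The theory with parameters $(k,\beta)$ is dual to the one with parameters $(d-k,\beta^*)$, where
\[(e^{\beta}-1)(e^{\beta^*}-1)=q\,.\]
When $d=2k$, and in particular for the gauge theory on $\Z^4$, there is a self-dual point $\bsd=\log(1+\sqrt q)$.

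The phases are distinguished by the Wilson loop variables $W_\gamma=\exp(2\pi i f(\gamma)/q)$, where $\gamma$ is the boundary of a $k$-dimensional box. The power $W_\gamma^c$ describes a static charge $c\in\Z_q$. The Wilson loops of the dual theory are the 't~Hooft loops. Let $\Area(\gamma)$ be the number of $k$-cells in the box and $\Per(\gamma)$ the number of $(k-1)$-cells in $\gamma$. For every $\beta>0$ and $c\neq0$ there is a $C$ such that
\begin{equation}\label{eq:trivial}
e^{-C\Area(\gamma)}\le \nu^{\#}_\beta(W^c_\gamma)\le e^{-\Per(\gamma)/C}\,,\qquad \#\in\{\fr,\wi\}\,.
\end{equation}
The charge $c$ obeys the \textbf{area law} if the lower bound is sharp up to the constant, that is, if $\nu^\#_\beta(W_\gamma^c)\le e^{-\Area(\gamma)/C}$ for some $C$ and all $\gamma$. It obeys the \textbf{perimeter law} if $\nu^\#_\beta(W_\gamma^c)\ge e^{-C\Per(\gamma)}$ for some $C$ and all $\gamma$. We do not study the limiting values of these constants. If no charge is named, we mean $c=1$.

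Duncan and Schweinhart~\cite{DS26} state two conjectures for the gauge theory with $d\geq3$ and $q\ge2$. The first has been expected since~\cite{Weg}.

\begin{Conjecture}[Area Law/Perimeter Law]\label{conj:laws}
There is a $\beta_c\in(0,\infty)$ such that the area law holds for $\beta<\beta_c$ and the perimeter law holds for $\beta>\beta_c$. If $d=4$ then $\beta_c=\bsd$.
\end{Conjecture}

The second is that the theory has a mass gap for $\beta\ne\beta_c$. In~\cite{DS26} this means that plaquette correlations decay exponentially in infinite volume. We use the version in terms of boundary conditions. Let $\Lambda_N=[-N,N]^d$, let $\sigma$ be a $k$-cell containing the origin, and set
\[\Delta_\beta(N)=\nu^{\wi}_{\Lambda_N,\beta}(W_{\partial\sigma}=1)-\nu^{\fr}_{\Lambda_N,\beta}(W_{\partial\sigma}=1)\ge 0\,.\]

\begin{Conjecture}[Mass Gap, boundary condition form]\label{conj:gap}
For all but one value of $\beta$, $\Delta_\beta(N)$ decays exponentially in $N$.
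\end{Conjecture}

Work on Conjecture~\ref{conj:laws} has relied either on three dimensions or on a large parameter. In three dimensions the dual model is a bond percolation. This was used in~\cite{ACCFR} for independent plaquettes and in~\cite{DS25b} for PLGT, where the case $q=2$ is settled and general $q$ is reduced to a question about percolation in slabs. In four dimensions, large $q$ was treated by Pirogov--Sinai theory in~\cite{LMR}. For odd prime $q$, it is known that the cellular representation on the $4$-torus acquires giant cycles at $\bsd$~\cite{DS25a}, but this has not been connected to Wilson loops.

We prove that Conjecture~\ref{conj:gap} implies Conjecture~\ref{conj:laws}. In fact, polynomial decay at a single coupling is enough to determine the behavior of all charges at that coupling.

\begin{Definition}
Set $\alpha=(d+1)(d+2)$. A coupling $\beta>0$ is \textbf{mixing} if $\Delta_\beta(N)=O(N^{-\alpha})$.
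\end{Definition}

This condition concerns one gauge invariant observable and two boundary conditions, and it does not presuppose a phase. It holds for small $\beta$ and, by duality, for large $\beta$. For the Ising gauge theory on $\Z^3$ it holds at all noncritical couplings~\cite{DGR}. For a subgroup $G\le\Z_q$ let $G^\perp=\{b: bc=0\text{ for all }c\in G\}$.

\begin{Theorem}\label{thm:main}
Let $q\ge2$ and $1\le k\le d-1$, and suppose that $\beta$ is mixing. Then there are a subgroup $G(\beta)\le\Z_q$ and a neighborhood of $\beta$ in which, for both free and wired boundary conditions,
\begin{enumerate}[label=(\alph*)]
\item every charge $c\in G(\beta)$ obeys the perimeter law, and
\item every charge $c\notin G(\beta)$ obeys the area law.
\end{enumerate}
Moreover $\beta^*$ is mixing for the dual theory, and the corresponding subgroup is $G(\beta)^\perp$.
\end{Theorem}

For prime $q$ this says that one of the Wilson and 't~Hooft loops has an area law and the other has a perimeter law. This is the classification of massive phases predicted by 't~Hooft~\cite{tH78,tH79}. In the self-dual case it locates the two phases.

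\begin{Theorem}\label{thm:selfdual}
Let $d=2k$, let $q$ be squarefree, and suppose that $\beta$ is mixing. Then $\beta\ne\bsd$. All nonzero charges obey the area law if $\beta<\bsd$, and all obey the perimeter law if $\beta>\bsd$.
\end{Theorem}

The proof also shows that for general $q$ the point $\bsd$ can be mixing only if $q$ is a perfect square. Compare the field theoretic obstructions to self-dual gapped phases in~\cite{ACL}.

Now take $k=2$. Let $\ba$ be the supremum of the couplings with an area law and $\bp$ the infimum of those with a perimeter law. High and low temperature expansions~\cite{OS,Sei} give $0<\ba\le\bp<\infty$. The first part of the next statement has no hypothesis on the decay of correlations.

\begin{Corollary}\label{cor:main}
Let $k=2$, $d\ge3$ and $q\ge2$.
\begin{enumerate}[label=(\alph*)]
\item Every $\beta\in[\ba,\bp]$ satisfies $\limsup_N N^{\alpha}\Delta_\beta(N)=\infty$. If $d=4$ and $q$ is squarefree, so does every $\beta$ in the smallest closed interval containing $\ba$, $\bp$ and $\bsd$.
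\item If the mixing couplings are dense then $\ba=\bp$. If also $d=4$ and $q$ is squarefree, the common value is $\bsd$.
\item Conjecture~\ref{conj:gap} implies Conjecture~\ref{conj:laws}, for all $d$ and $q$.
\end{enumerate}
\end{Corollary}

These results fall short of proving Conjecture~\ref{conj:laws}. We do not show that the mixing couplings are dense. The general bound that we have is $\int\Delta_\beta(N)\,d\beta=O(1/N)$ on compact intervals (Lemma~\ref{lem:apriori}), while in four dimensions we need the exponent $\alpha=30$, which we have not tried to optimize. Nor do we deduce mixing from the finiteness of the infinite volume correlation length. A massless intermediate phase does occur for other $\Z_q$ actions when $q$ is large~\cite{FS}.

The closest earlier result that we know is due to Chatterjee~\cite{Cha}, who showed for general gauge groups with nontrivial center that exponential decay of correlations under arbitrary boundary conditions implies the area law. That hypothesis therefore fails throughout the deconfined phase, and it gives no information about the perimeter law or the position of the transition.

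The difficulty for $d\ge4$ is that neither the theory nor its dual is described by paths, and two large random surfaces cannot be glued cheaply. We avoid gluing. At a mixing coupling, we show that a random plaquette configuration can be turned into one fixed \emph{periodic} configuration by local changes which do not affect homology at a distance. A periodic configuration is a finitely generated module over a ring of Laurent polynomials. Krull's intersection theorem and reflection positivity then show that it contains either a flat periodic surface or a flat periodic dual surface. The first gives the perimeter law and the second gives the area law.

Several ingredients have precedents. Lemma~\ref{lem:coalesce} is the argument of Martinelli and Olivieri~\cite{MO}, extended to infinite range models by Harel and Spinka~\cite{HS}. Modules over Laurent polynomials are used for translation invariant codes by Haah~\cite{Haa}. The removal of sparse defects in Section~\ref{sec:comparison} follows the idea of G\'acs~\cite{Gac}; see also~\cite{BH}. Transfer matrices for flux sectors appear in~\cite{tH79,BS,TY}.

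Section~\ref{sec:background} recalls the plaquette random cluster model. Section~\ref{sec:prelim} introduces the local changes and proves two lemmas on periodic configurations. Section~\ref{sec:periodic} constructs the periodic configuration and compares it to a random one. The main results are proved in Section~\ref{sec:applications}.

\section{Background and Previous Work}\label{sec:background}

We work in the cubical complex $\Z^d$ and its quotients by rectangular sublattices. Coefficients are in $\Z_q$, and chains have finite support. A \textbf{plaquette} is a $k$-cell. A \textbf{configuration} $P$ is a set of plaquettes, which are called open. Two chains are homologous if they differ by a boundary, and $P$ \textbf{carries} a chain $z$ if some chain supported on $P$ is homologous to $z$.

Distances between cells are $\ell^\infty$ distances between their centers. The ball $Q_r(x)$ is the set of plaquettes within distance $r$ of $x$, we put $Q_r=Q_r(0)$, and $N_r(D)$ is the set of plaquettes within distance $r$ of $D$. On a torus we only use balls small enough to embed together with their $2$-neighborhoods. Constants $C$ may depend on $d,q,\beta$ and may change from line to line.

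For finite $E$, every subgroup $Z\le\Z_q^E$ satisfies $Z^{\perp\perp}=Z$ and $|Z||Z^\perp|=q^{|E|}$. We identify $k$-cochains with $(d-k)$-chains of the dual complex, so that cocycles become cycles. The dual configuration $P^\bullet$ consists of the cells dual to the closed plaquettes. A cochain vanishes on $P$ exactly when the dual chain is supported on $P^\bullet$.

\subsection{The Plaquette Random Cluster Model}

Let $E$ be a finite set of plaquettes and $Z\le\Z_q^E$. For $P\subset E$ let $Z(P)$ be the subgroup of elements supported on $P$, and define
\[\mu_Z(P)\propto t^{|P|}\,|Z(P)|\,,\qquad t=(e^\beta-1)/q\,.\]
For $E$ in $\Z^d$, let $Z_E^\fr$ be the group of cycles supported in $E$ and $Z^\wi_E$ the group of restrictions to $E$ of arbitrary cycles. Call the resulting measures $\mu_E^\fr$ and $\mu^\wi_E$. When $E$ is the set of plaquettes of a box, respectively of its interior, these are the free and wired plaquette random cluster models of~\cite{HSh,DS25b,Shk}. Indeed, the usual weight $|H^{k-1}(P)|$ is proportional to $q^{-|P|}$ times the number of $k$-cycles of $P$. On a torus $T$ we take $Z$ to be the group $B_k(T)$ of boundaries or the group $Z_k(T)$ of cycles. We call these four kinds of measure \textbf{admissible}.

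We will use the following fact:
\begin{equation}\label{eq:closeup}
\text{if $\partial z$ vanishes within distance $r+1$ of $x$, then }z|_{Q_r(x)}\in Z^\wi_{Q_r(x)}\,.
\end{equation}
To see it, take the smallest lattice box whose interior contains $x+[-r,r]^d$, and restrict $z$ to that interior. The new boundary lies in a $(d-1)$-sphere, where it can be filled because $k\le d-1$.

Given the other plaquettes, $\sigma$ is open under $\mu_Z$ with probability
\begin{equation}\label{eq:cond}
g(|A|)\,,\qquad\text{where}\quad g(x)=\frac{tx}{1+tx}\,,\quad A=\{z(\sigma):z\in Z(P\cup\sigma)\}\,.
\end{equation}
This lies in $[g(1),g(q)]\subset(0,1)$, which we refer to as finite energy, and it is increasing in $P$, $Z$ and $\beta$. If $\mu_Z$ is admissible and $Q\subset E$ is a ball, then $Z$ contains $Z^\fr_Q$ and restricts into $Z_Q^\wi$. By Holley's theorem~\cite[Chapter 2]{Gri}, admissible measures are stochastically increasing in $\beta$ and
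\begin{equation}\label{eq:sandwich}
\mu^\fr_Q\preceq\mu_Z|_Q\preceq\mu_Q^\wi\,.
\end{equation}
Define the nonincreasing sequence
\[a_r=\mu^\wi_{Q_r(\sigma)}(\sigma\in P)-\mu^\fr_{Q_r(\sigma)}(\sigma\in P)\,.\]
By~\eqref{eq:sandwich} and a union bound, two admissible measures on sets containing $Q_{2r}$ have marginals on $Q_r$ within total variation distance $2|Q_r|a_r$.

The annihilator of $\Z_q^P+Z$ has order $q^{|E|-|P|}|Z(P)|/|Z|$. So if $P$ has law $\mu_Z$, then $P^\bullet$ has law $\mu_{Z^\perp}$ with $t$ replaced by $1/(qt)$, that is, at $\beta^*$. Annihilators exchange free with wired, and on a torus they exchange boundaries with cycles. Thus the dual of an admissible measure is admissible, and $a_r$ is the same for the two theories. See~\cite{DS24} for more on duality.

\subsection{Potts Lattice Gauge Theory}

Let $\Pi$ be a $k$-dimensional box with boundary $\gamma$. Write $V^\#_E$ for the event that some chain supported on $P$ differs from $c\Pi$ by an element of $Z_E^\#$.

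\begin{Theorem}[\cite{DS25a,DS25b,Shk}]\label{thm:coupling}
Let $\Lambda$ be a box containing $\Pi$ and $\sigma$ in its interior, let $\#\in\{\fr,\wi\}$, and let $E$ be the corresponding set of plaquettes. Then
\[\nu^\#_{\Lambda,\beta}(W^c_\gamma)=\mu^\#_E(V_E^\#)\,,\qquad (1-e^{-\beta})\,\nu^\#_{\Lambda,\beta}(W_{\partial\sigma}=1)=\mu_E^\#(\sigma\in P)\,.\]
\end{Theorem}

It follows that Wilson loop expectations increase with $\beta$. The bounds~\eqref{eq:trivial} follow from finite energy: it suffices for $\Pi$ to be open, and it is necessary for each cell of $\gamma$ to meet an open plaquette. Also $a_{N+1}\le(1-e^{-\beta})\Delta_\beta(N)\le a_{N-2}$. So $\beta$ is mixing exactly when $a_r=O(r^{-\alpha})$, and this condition is self-dual.

On a large torus, the event that $P$ carries $c\Pi$ contains $V^\fr_Q$ and is contained in $V^\wi_Q$, for any ball $Q\supset\Pi$. So for admissible measures $\mu_T$ on tori whose sides all tend to infinity,
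\begin{equation}\label{eq:torus}
\nu^\fr_\beta(W_\gamma^c)\le\liminf_T\mu_T(P\text{ carries }c\Pi)\le\limsup_T\mu_T(P\text{ carries }c\Pi)\le\nu^\wi_\beta(W^c_\gamma)\,.
\end{equation}

\section{Topological Preliminaries}\label{sec:prelim}

\subsection{Screening}

\begin{Definition}
For finite sets of plaquettes $D\subset E$ and $\#\in\{\fr,\wi\}$ let
\[A^\#(D,E;P)=\{z|_D: z\in Z_E^\#,\ \supp z\subset P\cup D\}\,.\]
We say that $D$ is \textbf{screened} in $E$ if $A^\fr(D,E;P)=A^\wi(D,E;P)$.
\end{Definition}

In words, whatever enters $D$ along a surface coming from outside $E$ can also be closed off inside $E$. We record three properties.
\begin{enumerate}[label=(S\arabic*)]
\item The groups $A^\fr\le A^\wi$ increase with $P$ and do not depend on $P\cap D$. As $E$ grows, $A^\fr$ increases and $A^\wi$ decreases.
\item If $D'\subset D$, then $A^\#(D',E;P)$ consists of the restrictions to $D'$ of the elements of $A^\#(D,E;P)$ supported on $P\cup D'$. In particular, subsets of screened sets are screened.
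\item The annihilator of $A^\wi(D,E;P)$ is the group $A^\fr$ of the dual configuration, and vice versa. In particular, screening is self-dual.
\end{enumerate}
For (S3), note that the annihilator of $A^\wi$ consists of the restrictions to $D$ of the elements of $(Z_E^\wi)^\perp$ that vanish on $P\setminus D$, and that $(Z_E^\wi)^\perp$ is the group of cocycles supported in $E$.

\begin{Lemma}\label{lem:screen}
Under an admissible measure on a set containing the balls in question, $\sigma$ fails to be screened in $Q_r(\sigma)$ with probability at most $Ca_r$. A fixed finite set $D$ fails to be screened in $Q_r$ with probability at most $C_Da_{r/2}$ for large $r$.
\end{Lemma}
\begin{proof}
Let $Q=Q_r(\sigma)$ and $A^\#=A^\#(\sigma,Q;P)$. By~\eqref{eq:sandwich} and~\eqref{eq:cond}, the expectation of $g(|A^\wi|)-g(|A^\fr|)$ is at most
\[\mu^\wi_Q\big(g(|A^\wi|)\big)-\mu^\fr_Q\big(g(|A^\fr|)\big)=a_r\,.\]
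Since $g$ is strictly increasing, this proves the first claim.

Suppose that each plaquette of $D=\{\sigma_1,\dots,\sigma_m\}$ is screened in $Q_r$ for every choice of states on $D$. Let $z\in Z^\wi_{Q_r}$ be supported on $P\cup D$. For $i=1,\dots,m$ in turn, cancel the coefficient of $\sigma_i$ by subtracting an element of $Z^\fr_{Q_r}$ supported on $(P\setminus D)\cup\{\sigma_i,\dots,\sigma_m\}$. The sum of the subtracted cycles agrees with $z$ on $D$, so $D$ is screened. The second claim now follows from the first and finite energy.
\end{proof}

\begin{Lemma}\label{lem:apriori}
We have $\int_0^\infty a_r\,d\beta\le C/r$ with $C=C(d,q)$. Moreover $\nu^\wi_\beta(W^c_\gamma)\le\nu^\fr_{\beta'}(W_\gamma^c)$ whenever $\beta<\beta'$.
\end{Lemma}
\begin{proof}
The logarithm of the ratio of the normalizing constants of $\mu^\wi_{Q_r}$ and $\mu^\fr_{Q_r}$ lies between $0$ and $\log|Z^\wi_{Q_r}/Z^\fr_{Q_r}|\le Cr^{d-1}$. Its derivative in $\log t$ is the difference of the expected numbers of open plaquettes, which is at least $|Q_r|a_{2r}$. As $d\log t/d\beta\ge1$, the first claim follows.

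So $a_r\to0$ for almost every $\beta$. At such a $\beta$ the free and wired measures have the same limit $\mu$. By Theorem~\ref{thm:coupling} and monotonicity, the wired and free Wilson loop expectations differ by at most $\mu(V^\wi_{Q_r}\setminus V^\fr_{Q_r})$. On this event $\Pi$ is not screened in $Q_r$, so by Lemma~\ref{lem:screen} the two expectations agree. Apply this at a point of $(\beta,\beta')$.
\end{proof}

\subsection{Moves and Paths}

A \textbf{move} changes the configuration arbitrarily on a set $D$ that is screened in a ball $Q$. It \textbf{avoids} a set of plaquettes $S$ if $N_2(Q)\cap S=\varnothing$. By (S1), moves are reversible, and a move avoiding $S$ is still a move if the configuration is altered on $S$.

A \textbf{round} of radius $r$ flips a set of plaquettes, possibly infinite, at mutual distances greater than $2r+4$. The flip of $\sigma$ is \textbf{legal} if $\sigma$ is screened in $Q_r(\sigma)$, in which case it is a move. A \textbf{path} is a finite sequence of rounds. Its \textbf{range} is the sum of $r+2$ over its rounds, and it is legal if all of its flips are. Reversing a path does not change which flips are legal.

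\begin{Lemma}\label{lem:invariance}
Let $z$ be a chain supported on $P\cup S$ whose boundary is supported on faces of plaquettes of $S$. Suppose that $P'$ is obtained from $P$ by finitely many moves avoiding $S$, or by a legal path avoiding $S$. Then there is a chain $z'$ supported on $P'\cup S$ that is homologous to $z$ and agrees with $z$ on $S$. For a path of range $\ell$ we can take $\supp z'\subset N_\ell(\supp z)$.
\end{Lemma}
\begin{proof}
Consider one move, on $D\subset Q$. If $z$ vanishes on $D$ there is nothing to do. Otherwise $z|_Q\in Z^\wi_Q$ by~\eqref{eq:closeup}, so there is a cycle $y$ supported on $Q\cap(P\cup D)$ that agrees with $z$ on $D$. A cycle supported in a ball is a boundary, and we replace $z$ by $z-y$. In a round of radius $r$ only finitely many flips meet the chain, and its support moves by at most $r$.
\end{proof}

Thus moves avoiding $S$ do not affect whether a chain with boundary in $S$ is carried. Also, if a legal path of range $\ell$ avoids $D\subset Q_r$ and joins $P$ to $P'$, then
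\begin{equation}\label{eq:speed}
A^\fr(D,Q_r;P)\le A^\fr(D,Q_{r+\ell};P')\,,\qquad A^\wi(D,Q_r;P)\ge A^\wi(D,Q_{r+\ell};P')\,.
\end{equation}
The second inclusion is the first one applied to the dual, using (S3).

\begin{Lemma}\label{lem:skip}
Consider a path of range $\ell$ from $P$ to $P'$, and let $S$ contain every plaquette at which it makes an illegal flip. Suppose that $\tilde P$ agrees with $P$ off $S$. Then there is a legal path of range $\ell$, avoiding $S$, from $\tilde P$ to a configuration that agrees with $P'$ off $N_\ell(S)$.
\end{Lemma}
\begin{proof}
Suppose that after some rounds the old and new paths agree off a set $S'\supset S$. If the next round has radius $r$, let the new path make only those flips that lie outside $N_{r+2}(S')$. These are legal and avoid $S$, and afterwards the paths agree off $N_{r+2}(S')$.
\end{proof}

\subsection{Periodic Configurations}

In this subsection $P$ is invariant under translation by $L\Z^d$.

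\begin{Lemma}\label{lem:stabilize}
There is a $\rho$, depending on $P$, such that for all $x$, $s$ and $\#$ the group $A^\#(Q_s(x),E;P)$ is the same for all finite $E\supset Q_{s+\rho}(x)$.
\end{Lemma}
\begin{proof}
By (S3) it suffices to treat $\#=\fr$. The group ring $\mathcal R=\Z_q[L\Z^d]$ is Noetherian, and the chain groups are free $\mathcal R$-modules of finite rank. So the cycles supported on $P$ form a finitely generated module, and each of them is a sum of cycles supported on $P$ of diameter at most some $\rho_1$.

Let $\mathcal R_s$ be spanned by the translations by $Lv$ with $\|v\|_\infty\le s$. Let $F_0$ be spanned by a basis of the $(k-1)$-chains and put $F_s=\mathcal R_sF_0$. Let $M$ be the module of boundaries of chains supported on $P$. The graded ring $\bigoplus_s\mathcal R_s$ is a finitely generated $\Z_q$-algebra, hence Noetherian. So the submodule $\bigoplus_s(M\cap F_s)$ of the finitely generated module $\bigoplus_sF_s$ has finitely many homogeneous generators $\partial y_i$, with each $y_i$ supported on $P$. Every element of $M\cap F_s$ is then a combination of the $\partial y_i$ with coefficients in $\mathcal R_s$. By periodicity there is a $\rho_2$ such that any element of $M$ supported within distance $s+1$ of a point $x$ bounds a chain supported on $P\cap Q_{s+\rho_2}(x)$.

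Now let $D=Q_s(x)$, let $z$ be a cycle supported on $P\cup D$, and let $z_1=z|_D$. Then $\partial z_1\in M$, so $\partial z_1=\partial y$ with $y$ supported on $P\cap Q_{s+\rho_2}(x)$. The cycle $z-z_1+y$ is supported on $P$. Write it as a sum of cycles on $P$ of diameter at most $\rho_1$, and add those that meet $D$ to $z_1-y$. The result is a cycle supported on $P\cup D$ that agrees with $z$ on $D$ and lies in $Q_{s+\rho}(x)$, where $\rho=\max(\rho_1,\rho_2)$.
\end{proof}

Let $I=\{1,\dots,k\}$ and $J=\{k+1,\dots,d\}$. For $\bn\in\N^d$ let $T(\bn)$ be the torus with sides $n_iL$. In any quotient of $\Z^d$ that is periodic in the directions $I$, let $\Theta$ be the coordinate $k$-torus in those directions. Similarly let $\Theta^\bullet$ be a dual coordinate torus in the directions $J$. On $T(\bn)$, it corresponds to the cohomology class that takes the value $1$ on $\Theta$ and $0$ on the other coordinate $k$-tori. Define subgroups of $\Z_q$ by
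\[G(P)=\{c: P\text{ carries }c\Theta\text{ in }\Z^d/L\Z^I\}\,,\qquad G^\bullet(P)=\{b:P^\bullet\text{ carries }b\Theta^\bullet\text{ in }\Z^d/L\Z^J\}\,.\]
Since chains are finite, $c\in G(P)$ means that $P$ contains a periodic surface of degree $c$ within bounded distance of a plane. Such a surface projects to every $T(\bn)$, where $P$ therefore carries $c\Theta$. The same holds for the dual. If $P$ carries $c\Theta$ and $P^\bullet$ carries $b\Theta^\bullet$ on one torus, then evaluating the cocycle on the cycle gives $bc=0$. So $G^\bullet(P)\le G(P)^\perp$.

\begin{Lemma}\label{lem:krull}
If $c\notin G(P)$, then there are $b$ with $bc\neq0$ and $\bn$ with $n_i=1$ for $i\in I$ such that $P^\bullet$ carries $b\Theta^\bullet$ on $T(\bn)$. The same holds with the roles of $P,\Theta,I$ and $P^\bullet,\Theta^\bullet,J$ exchanged.
\end{Lemma}
\begin{proof}
Let $M$ be the group of $k$-chains of $\Z^d/L\Z^I$ modulo boundaries and chains supported on $P$. It is a finitely generated module over $\mathcal R=\Z_q[x_j^{\pm1}:j\in J]$, where $x_j$ translates by $L$ in direction $j$. The image $u$ of $c\Theta$ in $M$ is nonzero. Choose a maximal ideal $\mathfrak m$ containing its annihilator.

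By Krull's intersection theorem~\cite[Corollary 5.4]{Eis}, every element of $\bigcap_s\mathfrak m^sM$ is killed by some element of $1+\mathfrak m$. So $u\notin\mathfrak m^sM$ for some $s$. The ring $\mathcal R/\mathfrak m^s$ is finite, so there is an $n$ with $x_j^n-1\in\mathfrak m^s$ for all $j\in J$. Therefore $u$ is nonzero in $M/\sum_j(x_j^n-1)M$. This says that $P$ does not carry $c\Theta$ on the torus with $n_i=1$ for $i\in I$ and $n_j=n$ for $j\in J$.

Hence there is a cocycle on that torus which vanishes on $P$ and takes a value $b$ on $\Theta$ with $bc\ne0$. Pull it back to the cover in which each side in $J$ is multiplied by $q$. Its value on $\Theta$ is still $b$. Its value on every other coordinate $k$-torus is multiplied by a positive power of $q$, and so vanishes. Thus it represents $b\Theta^\bullet$.
\end{proof}

\section{Comparison with a Periodic Configuration}\label{sec:periodic}

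From now on $\beta$ is mixing.

\subsection{Heat-Bath Dynamics}

A heat-bath update of $\sigma$ draws a uniform variable $u\in[0,1]$ and opens $\sigma$ exactly when $u\le g(|A|)$, with $A$ as in~\eqref{eq:cond}. A sweep updates each plaquette once, in a fixed order. Coupled processes use the same order and the same uniforms, so that monotonicity preserves inequalities between them.

Let $\Phi_n^\wi(\sigma)$ be the state of $\sigma$ after $n$ sweeps for $\mu^\wi_{Q_n(\sigma)}$, started with all plaquettes open. Let $\Phi^\fr_n(\sigma)$ be its state after $n$ sweeps for $\mu^\fr_{Q_n(\sigma)}$, started with all plaquettes closed. Consider any coupled process that updates each $\tau\in Q_n(\sigma)$ using a group between $A^\fr(\tau,Q_n(\sigma);P)$ and $A^\wi(\tau,Q_n(\sigma);P)$. Whatever its initial state, its final state at $\sigma$ lies between $\Phi_n^\fr(\sigma)$ and $\Phi_n^\wi(\sigma)$. Let $\phi(n)$ be the maximum over orders of $\PP(\Phi^\fr_n(\sigma)\neq\Phi^\wi_n(\sigma))$.

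\begin{Lemma}\label{lem:coalesce}
If $n$ is a power of two then $\phi(n)\le Cn^{-\alpha}$.
\end{Lemma}
\begin{proof}
Let $r\le n$. A sweep in which all uniforms in $Q_r(\sigma)$ are below $g(1)$ makes each of the free and wired processes in that ball coincide with its stationary version. So $\phi(n)\le a_r+2(1-g(1)^{|Q_r(\sigma)|})^n$, and $\phi(n)\to0$. We claim that
\begin{equation}\label{eq:MO}
\phi(2n)\le|Q_r(\sigma)|\,\phi(n)^2+a_r\,.
\end{equation}
Run the two extreme processes in $Q_{2n}(\sigma)$, with a stationary process for $\mu^\wi_{Q_{2n}(\sigma)}$ between them. After $n$ sweeps they disagree somewhere in $Q_r(\sigma)$ with probability at most $|Q_r(\sigma)|\phi(n)$. Given this, they disagree at $\sigma$ after $n$ more sweeps with probability at most $\phi(n)$.

Otherwise both agree on $Q_r(\sigma)$ with the state $P$ of the stationary process. From then on they lie between the processes for $\mu^\fr_{Q_r(\sigma)}$ and $\mu^\wi_{Q_r(\sigma)}$ started from $P$. By~\eqref{eq:sandwich} for the law of $P$, the first of these always dominates $\mu^\fr_{Q_r(\sigma)}$ and the second is always dominated by $\mu^\wi_{Q_r(\sigma)}$. So they disagree at $\sigma$ with probability at most $a_r$, which proves~\eqref{eq:MO}.

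Take $r=\min(n,\lceil\phi(n)^{-1/(2d)}\rceil)$. Since $\alpha\ge3d$, we get $\phi(2n)\le C\phi(n)^{3/2}+Cn^{-\alpha}$. For large $n$ the right side is at most $2^{-\alpha-1}\phi(n)+Cn^{-\alpha}$, and the lemma follows by induction.
\end{proof}

\subsection{The Reference Configuration}

For large $j$ let $L_j=2^j$, and let $n_j$ be the largest power of two with $n_j^{d+3}\le L_j$. Write $n=n_j$, and sort the plaquettes into their orbits under $8n\Z^d$. The \textbf{local dynamics of scale $j$} consists of $n$ sweeps, each of which goes through the orbits in a fixed order and updates each plaquette $\sigma$ using the group $A^\fr(\sigma,Q_{2n}(\sigma);P)$. This is a path with rounds of radius $2n$ and range $\ell_j\le Cn^{d+2}$. Note that $\sum_{i\le j}\ell_i=o(L_j)$. The final state at $\sigma$ lies between $\Phi^\fr_n(\sigma)$ and $\Phi^\wi_n(\sigma)$.

An update is \textbf{exceptional} if $\sigma$ is not screened in $Q_{2n}(\sigma)$. Any other update agrees with the heat-bath update for every admissible measure, and is legal if it flips $\sigma$.

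Divide space into half-open cubes of side $L_j$, called \textbf{blocks}, and assign each plaquette to the block containing its center. Let $\mu_j$ be an admissible measure on the torus $T_j$ of side $L_j$. We regard configurations on $T_j$ as periodic configurations.

\begin{Lemma}\label{lem:exceptional}
Start the local dynamics of scale $j$ from a sample of $\mu_j$, and run it with independent uniforms on $\Z^d$ or on a torus covering $T_j$. Then a given block contains an exceptional update with probability at most $C/n_j$.
\end{Lemma}
\begin{proof}
First run it on $T_j$ itself. Until the first exceptional update it agrees with the stationary heat-bath process for $\mu_j$. By Lemma~\ref{lem:screen}, an exceptional update occurs with probability at most
\[Cn L_j^d\,a_{2n}\le Cn^{1+d(d+3)-\alpha}=C/n\,.\]
In general, the updates in a cube of side $L_j/4$ are determined by the initial state and the uniforms within distance $\ell_j$ of it. This region embeds in $T_j$, so the same bound applies. Cover the block by $4^d$ such cubes.
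\end{proof}

\begin{Proposition}\label{prop:reference}
There are a periodic configuration $P_*$ and a number $\rho$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $P_*$, every ball $Q_s(x)$ is screened in $Q_{s+\rho}(x)$.
\item For all large $j$, there is an $L_j$-periodic legal path of range $o(L_j)$ from $P_*$ to a configuration $P_j$. The local dynamics of scale $j$ started from $P_j$ has an exceptional update in a given block with probability at most $n_j^{-1/2}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
We construct independent samples $P_j$ of $\mu_j$. Given $P_j$, run two coupled processes on $T_{j+1}$ with fresh uniforms. One is the local dynamics of scale $j$ started from $P_j$. The other is the heat-bath process for $\mu_{j+1}$, started from a fresh sample of $\mu_{j+1}$. Let $P_{j+1}$ be the final state of the second.

By Lemmas~\ref{lem:coalesce} and~\ref{lem:exceptional}, with probability at least $1-C/n_j$ the first process has no exceptional update and also ends at $P_{j+1}$. By Markov's inequality, the last assertion of (b) holds for $P_j$ with probability at least $1-Cn_j^{-1/2}$. These errors are summable in $j$, so almost surely both events hold for all $j$ from some index $j_0$ on. Set $P_*=P_{j_0}$. Concatenating the paths gives (b).

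Let $\rho$ be given by Lemma~\ref{lem:stabilize} for $P_*$. To prove (a) it suffices, by that lemma and (S2), to show that almost surely each ball $Q_{s_0}$ is screened in some $Q_r$. Let $\mathcal E_j$ be the event that, with $s=L_j/32$,
\begin{itemize}
\item $A^\#(Q_s,Q_{L_j/16};P)=A^\#(Q_s,Q_{L_j/8};P)$ for both choices of $\#$, and
\item $Q_s$ is not screened in $Q_{L_j/8}$.
\end{itemize}
Suppose that for $P_*$ some $Q_{s_0}$ is never screened. We claim that $P_j\in\mathcal E_j$ for all large $j$.

Let $\ell=o(L_j)$ be the range of the path from $P_*$ to $P_j$. By Lemma~\ref{lem:skip} for the reversed path, a legal path avoiding $Q_s$ joins $P_j$ to a configuration $\tilde P$ that equals $P_*$ off $Q_{s+\ell}$. By Lemma~\ref{lem:stabilize} and (S2), the groups $A^\#(Q_s,Q_r;\tilde P)$ are constant for $r\ge s+\ell+\rho$. Applying~\eqref{eq:speed} in both directions, the groups $A^\#(Q_s,Q_r;P_j)$ are constant for $r\ge s+2\ell+\rho$. This gives the first condition.

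Similarly, a legal path avoiding $Q_{s_0}$ joins $P_*$ to a configuration that equals $P_j$ off $Q_{s_0+\ell}$. By~\eqref{eq:speed}, $Q_{s_0}$ is never screened for that configuration. By (S1) and (S2), the larger ball $Q_s$ is never screened for $P_j$. This proves the claim.

Now suppose that (a) fails with positive probability. The $P_j$ are independent, so the second Borel--Cantelli lemma gives $\sum_j\mu_j(\mathcal E_j^c)<\infty$. Let $\mu$ be the infinite volume limit of the free measures. The event $\mathcal E_j$ depends only on $Q_{L_j/8}$, where $\mu$ and $\mu_j$ are within total variation distance $CL_j^{d-\alpha}$. So there is a $j_1$ such that, with $\mu$-probability at least $1/2$, all the $\mathcal E_j$ with $j\ge j_1$ occur. On this event let $D=Q_{L_{j_1}/32}$. By (S2), the groups $A^\#(D,Q_r;P)$ are the same at $r=L_j/16$ and $r=L_{j+1}/16$ for every $j\ge j_1$. So $D$ is never screened. This contradicts Lemma~\ref{lem:screen}.
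\end{proof}

\subsection{Removing Sparse Defects}\label{sec:comparison}

Blocks form a copy of $\Z^d$ or of a discrete torus, and we measure distances between blocks in its $\ell^\infty$ metric. Let $S$ and $X$ be disjoint finite sets of blocks. A nonempty $Y\subset X$ is \textbf{isolated} if
\[\dist\big(Y,\,S\cup (X\setminus Y)\big)>10|Y|^2\,.\]
We say that $X$ is \textbf{attached} to $S$ if it has no isolated subset. Only the empty set is attached to $S=\varnothing$.

\begin{Lemma}\label{lem:attached}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There is a $K=K(d)$ such that at most $2^{|S|}K^m$ sets of size $m$ are attached to $S$.
\item If $Y$ is a minimal isolated subset of $X$, then $Y$ has diameter at most $5|Y|^2$, and $Y\setminus\{y\}$ is attached to $\{y\}$ for each $y\in Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let $X$ be attached to $S$, with $|X|=m$. Begin with the partition of $S\cup X$ into the class $S$ and singletons. Repeatedly take a smallest class $Y$ not containing $S$, join it to another class by an edge of length at most $10|Y|^2$, and merge the two. This produces a forest with $m$ edges in which each tree contains one block of $S$.

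After a merge, the blocks of $Y$ are in the class of $S$ or in a class of size at least $2|Y|$. So at most $m/2^i$ merges have $2^i\le|Y|<2^{i+1}$. The product of the edge lengths is therefore at most
\[10^m\prod_{i\ge0}2^{2(i+1)m/2^i}=2560^m\,.\]
There are at most $2^{2m+|S|}$ plane forests with $|S|$ roots and $m$ other vertices. For each of them, the sum of $\prod(\text{length})^{-d-1}$ over all placements of the other vertices is at most $C_d^m$. So we can take $K=4C_d\,2560^{d+1}$.

(b) A nonempty proper subset $Y'$ of $Y$ is not isolated, so it is within distance $10|Y'|^2$ of another block of $S\cup X$. That block lies in $Y$, because $Y$ is isolated. This gives the second assertion. For the first, start from the singletons of $Y$ and repeatedly merge a smallest class with a nearest one. A class of size $m$ always has diameter at most $5m^2$, since $5m_1^2+5m_2^2+10m_1^2\le5(m_1+m_2)^2$ when $m_1\le m_2$.
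\end{proof}

We identify a set of blocks $X$ with the set of its plaquettes, and write $X^+$ for the set of blocks within distance one of $X$. Call a torus $T$ \textbf{regular} if its sides are multiples of $L$, which is fixed in the next proposition, and are all at least $\max(2L,|T|^{1/(3d)})$.

\begin{Proposition}\label{prop:comparison}
There are a power of two $L$, which is a period of $P_*$, and a $\delta>0$ such that the following holds. Let $\mu$ be an admissible measure on a regular torus $T$ at a coupling $\beta'$ with $|\beta'-\beta|<\delta$, and let $S$ be a set of blocks of side $L$. Then a sample $P$ of $\mu$ can be coupled with a set $X$ attached to $S$ so that
\begin{equation}\label{eq:tail}
\PP(|X|\ge m)\le2^{|S|}e^{-m}\qquad\text{for all }m\ge1\,.
\end{equation}
Moreover, outside an event whose probability tends to zero as $|T|\to\infty$:
\begin{enumerate}[label=(\alph*)]
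\item moves avoiding $S$ turn $P$ into a configuration that equals $P_*$ off $(S\cup X)^+$;
\item moves avoiding $S$ turn any configuration that equals $P_*$ off $(S\cup X)^+$ into one that equals $P$ off $(S\cup X)^{++}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Choose $\epsilon>0$ with $K\epsilon^{3^{-d}}\le e^{-2}$. Let $L=L_j$ and $n=n_j$, for a large $j$ to be fixed. On $T$, run the local dynamics of scale $j$ at coupling $\beta$, started from $P_j$. With the same uniforms run the stationary heat-bath process for $\mu$, and let $P$ be its final state.

Call a block \textbf{bad} if it contains an exceptional update of the local dynamics, or a plaquette $\sigma$ for which the four values of $\Phi_n^\fr(\sigma)$ and $\Phi_n^\wi(\sigma)$ at $\beta$ and $\beta'$ are not all equal. By Proposition~\ref{prop:reference} and Lemma~\ref{lem:coalesce}, we can fix $j$ and then $\delta$ so that each block is bad with probability at most $\epsilon$. We may also assume that $\rho+2\le L$, and that the path from $P_*$ to $P_j$ followed by the local dynamics has range at most $L/4$. This path has illegal flips only in bad blocks, and it ends at a configuration that equals $P$ off the bad blocks.

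Whether a block is bad depends only on the uniforms within distance $L/4$ of it. So $m$ given blocks are all bad with probability at most $\epsilon^{m/3^d}$. By Lemma~\ref{lem:attached}(a), for any set $S'$ of blocks,
\begin{equation}\label{eq:peierls}
\PP(\text{some set of at least $m$ bad blocks is attached to }S')\le2^{|S'|}\sum_{i\ge m}e^{-2i}\le2^{|S'|}e^{-m}\,.
\end{equation}

Let $X_0$ be the set of bad blocks outside $S$. As long as $X_i$ is not attached to $S$, let $Y_i$ be a minimal isolated subset and put $X_{i+1}=X_i\setminus Y_i$. Let $X$ be the final set. Then~\eqref{eq:tail} follows from~\eqref{eq:peierls}. By Lemma~\ref{lem:attached}(b) and~\eqref{eq:peierls} for singletons $S'$, with probability tending to one all the $Y_i$ have at most $\log^2|T|$ blocks. We work on this event. For large $T$, it ensures that the balls used below embed.

Apply Lemma~\ref{lem:skip} to the reversed path and the set $S\cup X_0$. We obtain a legal path of range at most $L/4$, avoiding $S$, from $P$ to a configuration $P'$ that equals $P_*$ off $(S\cup X_0)^+$.

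We now remove the sets $Y_i$ in order. Suppose that the current configuration equals $P_*$ off $(S\cup X_i)^+$. Let $m=|Y_i|$, let $x$ be the center of a block of $Y_i$, and let $s=(5m^2+2)L$. Then $Q_s(x)\supset Y_i^+$ by Lemma~\ref{lem:attached}(b). The ball $Q_{s+\rho+2}(x)$ meets only blocks within distance $5m^2+3$ of $Y_i$, so it misses $(S\cup X_{i+1})^+$. Hence the configuration equals $P_*$ on $Q_{s+\rho}(x)\setminus Q_s(x)$. By Proposition~\ref{prop:reference}(a), resetting it to $P_*$ on $Q_s(x)$ is a move. This move avoids $(S\cup X)^+$, and it produces a configuration that equals $P_*$ off $(S\cup X_{i+1})^+$. This proves (a).

For (b), start from any configuration that equals $P_*$ off $(S\cup X)^+$. The moves of the previous paragraph avoid that set, so we can perform them in reverse. We reach a configuration that equals $P'$ off $(S\cup X)^+$. Now apply Lemma~\ref{lem:skip} to the legal path from $P'$ to $P$ and the set $(S\cup X)^+$.
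\end{proof}

Taking $S=\varnothing$ and using Lemma~\ref{lem:invariance} gives the following. The dual assertion follows from the primal one, because a cohomology class has a representative vanishing on $P$ exactly when it annihilates all cycles supported on $P$.

\begin{Corollary}\label{cor:giant}
Let $P$ be sampled from an admissible measure at $\beta$ on a regular torus $T$. With probability tending to one as $|T|\to\infty$, $P$ and $P_*$ carry the same cycles, and so do $P^\bullet$ and $P_*^\bullet$.
\end{Corollary}

\section{Applications}\label{sec:applications}

\subsection{Flat Surfaces in the Reference Configuration}

Define $G=G(P_*)$ and $G^\bullet=G^\bullet(P_*)$, using the period $L$ of Proposition~\ref{prop:comparison}. We want to show that $G^\bullet=G^\perp$. Lemma~\ref{lem:krull} produces cycles and dual cycles on different tori, and we use reflection positivity to bring them to the same torus.

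\begin{Lemma}\label{lem:RP}
Let $T'$ be a $(d-1)$-dimensional torus with $m$ cells of dimension $k$, and let $T[h]=(\Z/h\Z)\times T'$. Let $p(h)$ be the probability that $P$ carries $c\Theta$ under $\mu_Z$ with $Z=B_k(T[h])$. Then for $3\le h'\le h$,
\[p(h')\ge q^{-m(1-h'/h)}\,p(h)\,.\]
\end{Lemma}
\begin{proof}
Let $\chi(x)=e^{2\pi ix/q}$. For a cochain $F$ of any degree let $\omega(F)$ be the product over cells $\tau$ of $1+(e^\beta-1)I_{F(\tau)=0}$. Put
\[\mathcal Z_c(h)=\sum_{F}\omega(F)\,\chi\big(cF(\Theta)\big)\,,\]
where $F$ ranges over the $k$-cocycles of $T[h]$. Expand the product over plaquettes. The cocycles vanishing on $P$ form the annihilator of $\Z_q^P+Z$, whose order is proportional to $q^{-|P|}|Z(P)|$. The sum of $\chi(cF(\Theta))$ over them equals that order if $P$ carries $c\Theta$, and vanishes otherwise. So $p(h)=\mathcal Z_c(h)/\mathcal Z_0(h)$.

A cocycle $F$ is a cyclic sequence of $k$-cocycles $F_s$ and $(k-1)$-cochains $H_s$ of $T'$ with $F_{s+1}-F_s=\delta H_s$. If $\Theta=(\Z/h\Z)\times\Theta'$ then $F(\Theta)=\sum_sH_s(\Theta')$. So $\mathcal Z_c(h)$ is the trace of the $h$-th power of the matrix
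\[\mathcal T_c(F,F')=\omega(F)^{1/2}\,\kappa(F'-F)\,\omega(F')^{1/2}\,,\qquad\kappa(D)=\sum_{H:\,\delta H=D}\omega(H)\,\chi\big(cH(\Theta')\big)\,,\]
indexed by the $k$-cocycles of $T'$. The function $\omega$ has nonnegative Fourier coefficients. Multiplying by a character and pushing forward by the homomorphism $\delta$ preserve this property. So $\mathcal T_c$ is positive semidefinite, with at most $q^m$ eigenvalues.

Comparing the $\ell^{h'}$ and $\ell^h$ norms of the eigenvalues gives
\[\mathcal Z_c(h')\ge\mathcal Z_c(h)^{h'/h}\,,\qquad\mathcal Z_0(h')\le q^{m(1-h'/h)}\mathcal Z_0(h)^{h'/h}\,.\]
Divide, and use $p(h)^{h'/h}\ge p(h)$.
\end{proof}

\begin{Proposition}\label{prop:dichotomy}
$G^\bullet=G^\perp$.
\end{Proposition}
\begin{proof}
Suppose that $P_*$ carries $c\Theta$ on $T(\bn)$. Consider the cover in which the $i$-th side is multiplied by $m_i$. The preimage of $\Theta$ consists of $\prod_{j\in J}m_j$ parallel copies of $\Theta$. So $P_*$ carries $c\Theta$ on this cover, provided that $m_j$ is coprime to $q$ for all $j\in J$.

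Next we show that if $n_j$ is coprime to $q$ for all $j\in J$, then $\bn$ can be replaced by a vector with all entries coprime to $q$. Fix $i\in I$ and a large $m\equiv1\pmod q$. Pass to the cover in which $n_i$ is multiplied by $qm^d$ and every other entry by $m$. This is a regular torus on which $P_*$ carries $c\Theta$. By Corollary~\ref{cor:giant}, a sample of $\mu_{B_k}$ carries $c\Theta$ with probability tending to one as $m\to\infty$.

Shorten the $i$-th side by $L$. This side has length of order $m^d$, and the cross-section has $O(m^{d-1})$ cells. So by Lemma~\ref{lem:RP} in direction $i$, the probability on the shortened torus also tends to one. By Corollary~\ref{cor:giant} again, $P_*$ carries $c\Theta$ on the shortened torus when $m$ is large. Its $i$-th entry $qm^dn_i-1$ is coprime to $q$, and the other entries are unchanged modulo $q$. Repeat this for each $i\in I$.

The same statements hold for $P_*^\bullet$ and $\Theta^\bullet$, with $I$ and $J$ exchanged. For this we apply Lemma~\ref{lem:RP} to the dual of the admissible measure $\mu_{Z_k}$.

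We know that $G^\bullet\le G^\perp$. Suppose that $b\in G^\perp\setminus G^\bullet$. By the dual form of Lemma~\ref{lem:krull}, $P_*$ carries some $c\Theta$ with $bc\ne0$ on a torus whose entries in $J$ equal one. As $b\in G^\perp$, we have $c\notin G$. So by Lemma~\ref{lem:krull}, $P_*^\bullet$ carries some $b'\Theta^\bullet$ with $b'c\ne0$ on a torus whose entries in $I$ equal one. By the above we may replace these tori by $T(\bn)$ and $T(\bn')$ with all entries coprime to $q$. On the common cover with entries $n_in_i'$, both $c\Theta$ and $b'\Theta^\bullet$ are carried. This forces $b'c=0$, a contradiction.
\end{proof}

\subsection{Wilson Loops}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the theorem holds with $G(\beta)=G$. Let $|\beta'-\beta|<\delta$. By symmetry we may assume that $\gamma$ bounds a box $\Pi$ in the plane $\R^I\times\{0\}$. Let $\mu$ be an admissible measure at $\beta'$ on a regular torus $T$. We will let $|T|\to\infty$ with $\gamma$ fixed. Constants may now depend on $P_*$ and $L$, but not on $\gamma$ or $T$.

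Fix a large multiple $v$ of $L$, chosen below, and let $S$ be the set of blocks that meet $N_{v+1}(\gamma)$. Then $|S|\le C\Per(\gamma)$. Take $P$ and $X$ from Proposition~\ref{prop:comparison}.

\emph{Perimeter law.} Let $c\in G$. There is a $(k+1)$-chain $y$ of $\Z^d/L\Z^I$ such that $c\Theta+\partial y$ is supported on $P_*$. Choose $v$ so that the lift of $y$ to $\Z^d$ lies within distance $v$ of the plane $\R^I\times\{0\}$. Let $y_\Pi$ be the part of this lift on cells whose centers project into $\Pi$. Then $c\Pi+\partial y_\Pi$ is supported on $P_*\cup N_{v+1}(\gamma)$, so $P_*\cup S$ carries $c\Pi$.

By Proposition~\ref{prop:comparison}(b) and Lemma~\ref{lem:invariance}, $P\cup(S\cup X)^{++}$ carries $c\Pi$ with probability tending to one. By~\eqref{eq:tail}, $|X|<2|S|$ with probability at least $2/3$. By Lemma~\ref{lem:attached}(a), there are at most $e^{C|S|}$ such sets $X$. So there is a deterministic set $D$ of at most $C|S|$ plaquettes with
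\[\mu(P\cup D\text{ carries }c\Pi)\ge e^{-C|S|}\,.\]
This event does not depend on the states in $D$. By finite energy, $\mu(P\text{ carries }c\Pi)\ge e^{-C\Per(\gamma)}$. By~\eqref{eq:torus}, the perimeter law holds for $\nu^\wi_{\beta'}$.

\emph{Area law.} Let $c\notin G$. By Proposition~\ref{prop:dichotomy} there is a $b\in G^\bullet$ with $bc\ne0$. So there is an $L\Z^J$-periodic cocycle $\psi$ on $\Z^d$ that vanishes on $P_*$ and sums to $b$ over the plane $\R^I\times\{0\}$. For large $v$, it is supported within distance $v$ of the plane $\{0\}\times\R^J$.

Consider the translates of $\psi$ by points of $3v\Z^I$ that lie in $\Pi$ at distance more than $v$ from $\gamma$. There are at least $\Area(\gamma)/C-C\Per(\gamma)$ of them. On a large regular torus they define cocycles that vanish on $P_*$, have disjoint supports, and take the value $bc\ne0$ on every chain homologous to $c\Pi$.

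Suppose that $P$ carries $c\Pi$ and that Proposition~\ref{prop:comparison}(a) applies. By Lemma~\ref{lem:invariance}, some chain homologous to $c\Pi$ is supported on $P_*\cup(S\cup X)^+$. The support of each of our cocycles must then meet $(S\cup X)^+$. So $|X|\ge\Area(\gamma)/C-C\Per(\gamma)$. By~\eqref{eq:tail} and~\eqref{eq:torus},
\[\nu^\fr_{\beta'}(W_\gamma^c)\le\exp\big(-\Area(\gamma)/C+C\Per(\gamma)\big)\,.\]
A suitable weighted geometric mean of this bound and the upper bound in~\eqref{eq:trivial} removes the perimeter term. So the area law holds for $\nu^\fr_{\beta'}$.

By Lemma~\ref{lem:apriori}, each law now holds for both boundary conditions throughout $(\beta-\delta,\beta+\delta)$.

\emph{Duality.} The coupling $\beta^*$ is mixing for the dual theory. Let $G'$ be its subgroup. It is characterized by the two laws, so it does not depend on the choice of coordinate plane, and we construct it using the directions $J$. Let $P$ be an admissible sample on a cubical torus whose side is a large power of two. By Corollary~\ref{cor:giant} and Proposition~\ref{prop:dichotomy}, with high probability $P$ carries $c\Theta$ for all $c\in G$, and $P^\bullet$ carries $b\Theta^\bullet$ for all $b\in G^\perp$. The same results for the dual theory show that $P^\bullet$ carries $b\Theta^\bullet$ for all $b\in G'$, and $P$ carries $c\Theta$ for all $c\in G'^\perp$. Pairing cycles with cocycles gives $G'\le G^\perp$ and $G'^\perp\le G$. Hence $G'=G^\perp$.
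\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selfdual}]
Wilson loop expectations increase with $\beta$, so $G(\beta)$ is increasing on the set of mixing couplings. When $d=2k$ the dual theory is the same theory at $\beta^*$. If $\beta\le\bsd$ is mixing, then $\beta\le\beta^*$ and so
\[G(\beta)\le G(\beta^*)=G(\beta)^\perp\,.\]
Thus $c^2=0$ for every $c\in G(\beta)$. Since $q$ is squarefree, $G(\beta)=0$ and $G(\beta^*)=\Z_q$. In particular $\beta\ne\beta^*$. If $\beta>\bsd$ is mixing, apply this to $\beta^*$.
\end{proof}

For general $q$, if $\bsd$ is mixing then $G(\bsd)=G(\bsd)^\perp$, and so $q=|G(\bsd)|^2$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{lem:apriori}, $\ba$ and $\bp$ do not depend on the boundary conditions. By monotonicity the area law holds below $\ba$ and the perimeter law holds above $\bp$.

If $\beta$ is mixing, then one of the two laws holds in a neighborhood of $\beta$. So $\beta<\ba$ or $\beta>\bp$. If $d=4$ and $q$ is squarefree, Theorem~\ref{thm:selfdual} shows that $\beta<\min(\ba,\bsd)$ or $\beta>\max(\bp,\bsd)$. This proves (a). If the mixing couplings are dense, the intervals in (a) are single points, which proves (b).

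Under Conjecture~\ref{conj:gap} at most one coupling is not mixing. By (a) and (b), that coupling is $\ba=\bp$. When $d=4$ the map $\beta\mapsto\beta^*$ preserves the set of mixing couplings, so the exceptional coupling is $\bsd$. This proves (c).
\end{proof}

\end{document}
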